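\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\K}{\mathcal{K}_{\infty}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GG}{\mathrm{G}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Quantitative Oppenheim Conjecture via Shears]{An Elementary Proof of the Quantitative Oppenheim Conjecture for Random Quadratic Forms in Function Fields}
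\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Soffer Aranov counted, with an essentially square-root error term, the polynomial vectors at which a generic quadratic form over $\mathbb{F}_q(\!(x^{-1})\!)$ takes a value in a given set. We give a short self-contained proof of their theorem. It replaces the moment formulae on the space of lattices by pairwise independence on a torus, and it also works in characteristic two.
\end{abstract}
\maketitle

\section{Introduction}
Oppenheim's conjecture, a theorem of Margulis \cite{Mar}, says that a non-degenerate indefinite real quadratic form in $n\geq 3$ variables has a dense set of values on $\mathbb{Z}^n$, unless it is proportional to a rational form. Outside two exceptional signatures, Eskin, Margulis and Mozes \cite{EMM} found the asymptotic number of these values in an interval. For almost every form there is a power saving in the error term, by work of Athreya and Margulis \cite{AM} and of Kelmer and Yu \cite{KY}. Both papers rest on the mean value formulae of Siegel \cite{Sie} and Rogers \cite{Rog}.

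In positive characteristic the density theorem is due to Mohammadi \cite{Moh}, and the counting theorem for almost every form is due to Han and Soffer Aranov \cite{HSA}. Their proof, the only one we are aware of, carries the method of \cite{AM,KY} over to function fields. It uses reduction theory to bound the moments of the Margulis $\alpha$-function, derives the formulae of Siegel and Rogers, and computes the relevant volume by means of an integral version of Witt's theorem.

We show that the counting theorem needs none of these steps. The region in which one counts splits into finitely many thin graphs over coordinate hyperplanes. Shear the lattice at random in the direction in which a given graph is thin. Each lattice line in that direction then contributes either one point or none, and the contributions of two lines are independent unless their base points are proportional. The variance is therefore controlled by the number of proportional pairs, which is bounded by a geometric sum.

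\subsection{Function Fields}
Throughout, $q$ is any prime power and $n\geq 3$. We write $\R=\mathbb{F}_q[x]$ and $\K=\mathbb{F}_q(\!(x^{-1})\!)$, with the absolute value normalized by $|x|=q$. Put $\mathcal{O}_\infty=\{|z|\leq 1\}$ and $\mm=\{|z|<1\}$. Let $m$ be the Haar measure on $\K$ with $m(\mathcal{O}_\infty)=1$. The space $\K^d$ carries the product measure $\Vol$ and the maximum norm $\|\cdot\|$. A \emph{ball} is a set $B(\ba,\rho)=\{\bv:\|\bv-\ba\|\leq\rho\}$ with $\rho\in q^{\mathbb{Z}}$. It is compact and open, and its volume is $\rho^d$.

The decomposition $\K=\R\oplus\mm$ identifies the compact group $\T=\K/\R$ with $\mm$. Since $m(\mm)=q^{-1}$, it gives the following two facts.
\begin{enumerate}
\item[(F1)] A ball $W\subseteq\K^d$ of radius at least $1$ is a union of cosets of $\mm^d$, so $\#(W\cap\R^d)=q^d\Vol(W)$.
\item[(F2)] A Borel set $E\subseteq\K$ of diameter less than $1$ lies in one coset of $\mm$. So it injects into $\T$, and its image has Haar probability $q\,m(E)$.
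\end{enumerate}

\subsection{Quadratic Forms and Lattices}\label{subsec:Forms}
For a form $Q(\bv)=\sum_{i\leq j}c_{ij}v_iv_j$ on $\K^n$, put $\|Q\|=\max|c_{ij}|$. The gradient $\nabla Q=(\partial_1Q,\dots,\partial_nQ)$ is linear, and
\begin{equation}\label{eqn:Taylor}
\begin{gathered}
Q(\bv+\bw)=Q(\bv)+\nabla Q(\bv)\cdot\bw+Q(\bw),\\
|Q(\bw)|\leq\|Q\|\,\|\bw\|^2,\qquad \|\nabla Q(\bw)\|\leq\|Q\|\,\|\bw\|.
\end{gathered}
\end{equation}
We call $Q$ \emph{isotropic} if $Q(\bv)=0$ for some $\bv\neq0$, and \emph{non-degenerate} if $\nabla Q(\bv)\neq0$ for every such $\bv$. For odd $q$ this is the usual notion of non-degeneracy, because $\nabla Q(\bv)\cdot\bv=2Q(\bv)$.

Let $\GG=\{g\in\GL_n(\K):|\det g|=1\}$. As in \cite{HSA}, a property holds for \emph{almost every} non-degenerate isotropic form if, for each such form $Q_0$, it holds for $Q_0\circ g$ for Haar-almost every $g\in\GG$. We will average only over the compact open subgroup
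\[
\HH=\mathrm{Id}_n+M_{n\times n}(\mm)\subseteq\GG,
\]
with its Haar probability measure $dh$. This group is closed under transposition, and
\begin{equation}\label{eqn:H}
\|h\bv-\bv\|<\|\bv\|\qquad(h\in\HH,\ \bv\neq0).
\end{equation}
Its elements preserve norms and volumes. Also $\|Q\circ h\|=\|Q\|$, since $h$ and $h^{-1}$ have entries in $\mathcal{O}_\infty$. The \emph{discrepancy} of a lattice $\Lambda=h\R^n$ in a bounded Borel set $A\subseteq\K^n$ is
\[
D(\Lambda,A)=\left|\#(\Lambda\cap A)-q^n\Vol(A)\right|.
\]

\subsection{Main Results}
For $I\subseteq\K$ and an integer $t\geq1$, let
\[
N_Q(I,t)=\#\{\bv\in\R^n:Q(\bv)\in I,\ \|\bv\|\leq q^t\}.
\]
The following statement contains \cite[Theorem 1.1]{HSA}, where $q$ is assumed to be odd.

\begin{theorem}\label{thm:Count}
To each non-degenerate isotropic quadratic form $Q$ on $\K^n$, $n\geq3$, one can attach a constant $C_Q>0$ so that the following holds. If $I\subseteq\K$ is bounded and measurable, then almost every such form satisfies
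\begin{equation}\label{eqn:Count}
N_Q(I,t)=C_Q\,q^{(n-2)t}m(I)+O_{Q,I}\left(t^{3/2}q^{(n-2)t/2}\right).
\end{equation}
In particular, the error is $O_{Q,I}(q^{\delta(n-2)t})$ for each fixed $\delta>\frac12$.
\end{theorem}

We deduce it from two statements about the shells
\[
A_t=A_t(Q,I)=\{\bv\in\K^n:Q(\bv)\in I,\ \|\bv\|=q^t\}.
\]
The first is the volume formula of \cite[Theorem 1.2]{HSA}, which is stated there for balls $I$.

\begin{theorem}\label{thm:Vol}
Let $Q$ be non-degenerate and isotropic. There is $J_Q>0$ such that for every bounded Borel set $I\subseteq\K$ and all $t\geq t_0(Q,I)$,
\[
\Vol(A_t)=J_Q\,q^{(n-2)t}m(I).
\]
\end{theorem}

The second takes the place of the formulae of Siegel and Rogers.

\begin{theorem}\label{thm:Var}
For $Q$, $I$ and $t$ as in Theorem \ref{thm:Vol},
\[
\int_{\HH}D(h\R^n,A_t)^2\,dh\ll_Q t\,q^{(n-2)t}m(I).
\]
\end{theorem}

\begin{remark}
Theorem \ref{thm:Var} concerns only the sets $A_t$. The variance bound \cite[Theorem 1.6]{HSA} is a separate result, stated for arbitrary sets and without the factor $t$. We neither use it nor reprove it, and we do not claim a better error term than it would give.
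\end{remark}

\begin{remark}
The ingredients of the proof are classical. Averaging over shears appears in proofs of the Minkowski--Hlawka theorem, see \cite{DR}. The independence argument in Lemma \ref{lem:Shear} is the one behind the quantitative Khintchine--Groshev theorem of Schmidt \cite{Sch} (see also \cite{Spr}), which Dodson, Kristensen and Levesley \cite[\S2]{DKL} adapted to $\K$. Lemma \ref{lem:Sheet} is a form of Hensel's lemma. The passage from a mean square bound to an almost everywhere bound follows \cite{AM,KY,HSA}, and the use of a compact open subgroup that preserves the norm comes from \cite[\S4.3]{HSA}. What we add is the decomposition of $A_t$ into pieces on each of which a single group of shears gives both the exact mean and an adequate variance.
\end{remark}

\subsection{Structure of the Paper}
In \S\ref{sec:Shear} we count the points of a randomly sheared lattice in a thin graph. In \S\ref{sec:Oppenheim} we cut $A_t$ into such graphs and prove the three theorems. Beyond basic measure theory, no outside result is used.

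\section{Random Shears and Lattice Point Counting}\label{sec:Shear}
Fix $1\leq i\leq n$ and write vectors in $\K^n$ as $(s,\by)$, where $s$ is the $i$-th coordinate and $\by\in\K^{n-1}$ lists the others. The \emph{shears}
\[
u_\alpha(s,\by)=(s+\alpha\cdot\by,\ \by),\qquad\alpha\in\mm^{n-1}\cong\T^{n-1},
\]
form a compact subgroup $\UU_i$ of $\HH$. Let $du$ be its Haar probability measure.

\begin{definition}[Sheets]
Let $W\subseteq\K^{n-1}$ be a ball of radius at least $1$ that does not contain $0$. A Borel set $A\subseteq\K\times W$ is a \emph{sheet} in direction $i$, with \emph{base} $W$ and \emph{thickness} $\mu$, if for every $\by\in W$ the fiber $A_{\by}=\{s:(s,\by)\in A\}$ has measure $\mu$ and diameter less than $1$.
\end{definition}

By Fubini's theorem, such a sheet has volume $\mu\Vol(W)$.

\begin{lemma}\label{lem:Shear}
Let $A$ be a bounded sheet in direction $i$, with base $W\subseteq B(0,q^t)$ and thickness $\mu$. Then
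\[
\int_{\UU_i}D(u\R^n,A)^2\,du\leq q^{n+2}(t+1)\,q^{(n-1)t}\mu.
\]
\end{lemma}

\begin{proof}
Regard $\alpha$ as a uniformly random point of $\T^{n-1}$. We have
\[
\#(u_\alpha\R^n\cap A)=\sum_{\by\in W\cap\R^{n-1}}X_{\by},\qquad
X_{\by}=\#\{p\in\R:p+\alpha\cdot\by\in A_{\by}\}.
\]
By (F2), $X_{\by}$ is the indicator of the event that $\alpha\cdot\by\in\T$ lies in a certain set of probability $q\mu$.

A continuous surjective homomorphism of compact groups sends Haar probability measure to Haar probability measure, since the image measure is translation invariant. As $\by\neq0$, this applies to the map $\T^{n-1}\to\T$, $\alpha\mapsto\alpha\cdot\by$, which is induced by a surjective linear form on $\K^{n-1}$ with coefficients in $\R$. Hence $\mathbb{E}[X_{\by}]=q\mu$, and (F1) gives
\[
\mathbb{E}\Big[\sum_{\by}X_{\by}\Big]=q\mu\cdot q^{n-1}\Vol(W)=q^n\Vol(A).
\]
The integral in the lemma is therefore the variance of $\sum_{\by}X_{\by}$.

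If $\by,\by'$ are linearly independent, then $\alpha\mapsto(\alpha\cdot\by,\alpha\cdot\by')$ maps $\K^{n-1}$ onto $\K^2$, and hence $\T^{n-1}$ onto $\T^2$. So this pair is uniformly distributed on $\T^2$, and $X_{\by},X_{\by'}$ are independent. For any other pair the covariance is at most $\mathbb{E}[X_{\by}X_{\by'}]\leq q\mu$.

It remains to count the linearly dependent pairs, including those with $\by=\by'$. Dividing $\by$ by the greatest common divisor of its coordinates, we can write such a pair as $(b\bz,b'\bz)$ with $b,b'\in\R$ and $\bz\in\R^{n-1}$. Here $\|\bz\|=q^r$ for some $0\leq r\leq t$, and $|b|,|b'|\leq q^{t-r}$. By (F1), and because $n\geq3$, the number of these pairs is at most
\[
\sum_{r=0}^tq^{(n-1)(r+1)}q^{2(t-r+1)}=q^{n+1+2t}\sum_{r=0}^tq^{(n-3)r}\leq q^{n+1}(t+1)\,q^{(n-1)t}.
\]
Multiplying by $q\mu$ gives the lemma.
\end{proof}

\section{Effective Oppenheim Conjecture}\label{sec:Oppenheim}

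\subsection{Volume Estimate}
Near a smooth point of the cone $Q=0$, the condition $Q(\bv)\in I$ defines a sheet in the direction of the largest partial derivative.

\begin{lemma}\label{lem:Sheet}
Let $Q$ be a quadratic form and let $\ba$ satisfy $\|\ba\|=1$ and $Q(\ba)=0$. Suppose that the radius $\rho<1$ and the index $i$ satisfy
\[
\lambda:=\|\nabla Q(\ba)\|=|\partial_iQ(\ba)|>\rho\|Q\|.
\]
Let $I\subseteq B(0,L)\subseteq\K$ be a Borel set and let $q^t>\max\{1/\rho,L/\lambda\}$. Then
\[
A=\{\bv\in x^tB(\ba,\rho):Q(\bv)\in I\}
\]
is a sheet in direction $i$ of thickness $m(I)/(\lambda q^t)$. Its base has radius $\rho q^t$ and lies in $B(0,q^t)$.
\end{lemma}

\begin{proof}
In the coordinates $(s,\by)$, write $B(\ba,\rho)=V\times W$, where $V\subseteq\K$ and $W\subseteq\K^{n-1}$ are balls of radius $\rho$. Let $\bv=\ba+\bw$ with $\|\bw\|\leq\rho$. By \eqref{eqn:Taylor}, we have $|Q(\bv)|\leq\max\{\lambda\rho,\rho^2\|Q\|\}$ and $|\partial_iQ(\bv)-\partial_iQ(\ba)|\leq\rho\|Q\|<\lambda$. Thus
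\begin{equation}\label{eqn:Local}
|Q(\bv)|\leq\lambda\rho\quad\text{and}\quad|\partial_iQ(\bv)|=\lambda\qquad\text{for all }\bv\in V\times W.
\end{equation}
It follows that $0\notin W$. Indeed, a vector $\bv=(s,0)\in B(\ba,\rho)$ would have $|s|=1$, and so $\lambda=|s\,\partial_iQ(\bv)|=|2Q(\bv)|\leq\lambda\rho$, which is impossible.

Fix $\by\in W$. By \eqref{eqn:Local}, the function $f(s)=Q(s,\by)$ maps $V$ into $\Delta=B(0,\lambda\rho)$. For $s,s'\in V$ we have $|c_{ii}(s'-s)|\leq\rho\|Q\|<\lambda$, and hence
\[
|f(s')-f(s)|=|s'-s|\cdot|\partial_iQ(s,\by)+c_{ii}(s'-s)|=\lambda|s'-s|.
\]
So for each integer $r\geq0$, the $q^r$ balls of radius $\rho q^{-r}$ in $V$ are mapped into pairwise distinct balls of radius $\lambda\rho q^{-r}$ in $\Delta$. There are exactly $q^r$ balls of the latter kind, so the preimage of each of them is one ball of the former kind. Therefore
\[
m(f^{-1}(E))=m(E)/\lambda
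\]
for all balls $E\subseteq\Delta$, and hence for all Borel sets $E\subseteq\Delta$.

Our assumption on $t$ gives $q^{-2t}L<\lambda\rho$, so $x^{-2t}I\subseteq\Delta$. The fiber of $A$ over $x^t\by$ is $x^tf^{-1}(x^{-2t}I)$. It has measure $m(I)/(\lambda q^t)$ and diameter at most $L/(\lambda q^t)<1$. Finally, the ball $x^tW$ has radius $\rho q^t>1$, lies in $B(0,q^t)$ and does not contain $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Vol}]
Let $S=\{\bv:\|\bv\|=1\}$. The set $Z=\{\ba\in S:Q(\ba)=0\}$ is compact and non-empty, and $\nabla Q$ does not vanish on it. Choose a radius $\rho<1$ with $\rho\|Q\|<\min_Z\|\nabla Q\|$. Cover $Z$ by disjoint balls $B(\ba_1,\rho),\dots,B(\ba_k,\rho)\subseteq S$ with $\ba_j\in Z$, and put $\lambda_j=\|\nabla Q(\ba_j)\|$. These choices do not involve $I$.

The complement of these balls in $S$ is compact, so $|Q|\geq c$ on it for some $c>0$. Let $I\subseteq B(0,L)$ and choose $t_0$ with
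\[
q^{t_0}>\max\{1/\rho,\ L/c,\ L/\lambda_1,\dots,L/\lambda_k\}.
\]
If $t\geq t_0$ and $\bv\in A_t$, then $x^{-t}\bv\in S$ and $|Q(x^{-t}\bv)|\leq q^{-2t}L<c$. Hence
\begin{equation}\label{eqn:Decomp}
A_t=\bigsqcup_{j=1}^kA_{t,j},\qquad A_{t,j}=\{\bv\in x^tB(\ba_j,\rho):Q(\bv)\in I\}.
\end{equation}
By Lemma \ref{lem:Sheet}, $\Vol(A_{t,j})=(\rho q^t)^{n-1}m(I)/(\lambda_jq^t)$. The theorem follows with $J_Q=\rho^{n-1}\sum_{j=1}^k\lambda_j^{-1}$.
\end{proof}

\subsection{Discrepancy Bounds}
The point is now that an element of $\HH$ moves each $A_{t,j}$ to a sheet with the same direction and thickness.

\begin{proof}[Proof of Theorem \ref{thm:Var}]
Keep the notation of \eqref{eqn:Decomp}. Fix $j$ and choose $i$ with $|\partial_iQ(\ba_j)|=\lambda_j$. For $h\in\HH$,
\[
h^{-1}A_{t,j}=\{\bv\in x^tB(h^{-1}\ba_j,\rho):(Q\circ h)(\bv)\in I\}.
\]
The form $Q\circ h$ has norm $\|Q\|$ and vanishes at the unit vector $h^{-1}\ba_j$. Its gradient there is $h^{\mathsf T}\nabla Q(\ba_j)$, which by \eqref{eqn:H} differs from $\nabla Q(\ba_j)$ by a vector of norm less than $\lambda_j$. So Lemma \ref{lem:Sheet} applies with the same $\rho$, $i$ and $\lambda_j$. It shows that $h^{-1}A_{t,j}$ is a sheet in direction $i$, of thickness $m(I)/(\lambda_jq^t)$, with base in $B(0,q^t)$.

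The measure $dh$ is invariant under right multiplication by $\UU_i\subseteq\HH$. Hence Fubini's theorem and Lemma \ref{lem:Shear} give
\[
\int_{\HH}D(h\R^n,A_{t,j})^2\,dh
=\int_{\HH}\int_{\UU_i}D(u\R^n,h^{-1}A_{t,j})^2\,du\,dh
\leq\frac{q^{n+2}}{\lambda_j}(t+1)\,q^{(n-2)t}m(I).
\]
To finish, note that $D(h\R^n,A_t)^2\leq k\sum_{j=1}^kD(h\R^n,A_{t,j})^2$, by \eqref{eqn:Decomp} and the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Count}}
Put
\[
C_Q=\frac{q^nJ_Q}{1-q^{2-n}}.
\]
For $h\in\HH$ we have $A_t(Q\circ h,I)=h^{-1}A_t(Q,I)$. So Theorem \ref{thm:Vol}, with $I=\mathcal{O}_\infty$, shows that $C_{Q\circ h}=C_Q$.

We may assume that $I$ is Borel. Indeed, a bounded measurable set lies between two bounded Borel sets of the same measure, and $N_Q(I,t)$ is monotone in $I$.

Fix any non-degenerate isotropic form $Q$. By Theorem \ref{thm:Var},
\[
\int_{\HH}\sum_{\ell\geq t_0}\frac{D(h\R^n,A_\ell)^2}{\ell^3q^{(n-2)\ell}}\,dh\ll_{Q,I}\sum_{\ell\geq t_0}\frac1{\ell^2}<\infty.
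\]
So for almost every $h\in\HH$ the series under the integral converges, and in particular $D(h\R^n,A_\ell)\ll_{Q,I,h}\ell^{3/2}q^{(n-2)\ell/2}$. Only finitely many vectors of $\R^n$ have norm less than $q^{t_0}$. For such $h$, Theorem \ref{thm:Vol} therefore gives
\begin{align*}
N_{Q\circ h}(I,t)&=\sum_{\ell=t_0}^t\#(h\R^n\cap A_\ell)+O(1)\\
&=\sum_{\ell=t_0}^t\left(q^nJ_Q\,q^{(n-2)\ell}m(I)+O\big(\ell^{3/2}q^{(n-2)\ell/2}\big)\right)+O(1)\\
&=C_{Q\circ h}\,q^{(n-2)t}m(I)+O\big(t^{3/2}q^{(n-2)t/2}\big),
\end{align*}
with implied constants independent of $t$. Thus, for every $Q$, the form $Q\circ h$ satisfies \eqref{eqn:Count} for almost every $h\in\HH$.

Since $\HH$ is open and $\GG$ is second countable, $\GG$ is a countable union of cosets $g\HH$. Applying the last statement to $Q=Q_0\circ g$, for one $g$ in each coset, proves the theorem. \qed

\begin{remark}
Theorem \ref{thm:Count} also holds if ``almost every'' refers to Haar measure $\nu$ on the vector space of coefficients. Let $I$ be Borel, and let $\mathcal{E}$ be the set of non-degenerate isotropic forms that violate \eqref{eqn:Count}. This set is Borel, since $N_Q(I,t)$ and $J_Q=\lim_tq^{-(n-2)t}\Vol(A_t(Q,\mathcal{O}_\infty))$ are Borel functions of $Q$. The group $\HH$ acts on coefficients by linear isometries, so it preserves $\nu$. Hence
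\[
\nu(\mathcal{E})=\int\int_{\HH}\mathbf{1}_{\mathcal{E}}(Q\circ h)\,dh\,d\nu(Q)=0.
\]
\end{remark}

\end{document}
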